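# An exchange proof of best-response convergence in additively coupled sum constrained games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Su and van der Schaar proved that an additively coupled sum constrained game has a unique Nash equilibrium, reached linearly by best-response dynamics, when its coupling matrix has spectral radius below 1/2. The threshold is 1 when all couplings have the same sign. We give a one-page proof of both statements, for linear and nonlinear coupling. A single exchange between two coordinates shows that a best response is nonexpansive in a suitable norm, so the best response never has to be computed. We also show that 1/2 is the best possible constant.

## 1. The theorem

There are $N$ players. Player $n$ chooses $a_n$ in the nonempty compact convex set

$$A_n=\Big\{x\in\mathbb R^K:\ a^{\min}_{n,k}\le x_k\le a^{\max}_{n,k}\ \text{ for all }k,\quad \sum_k x_k\le M_n\Big\},$$

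where $\sum_k a^{\max}_{n,k}\ge M_n$. Her payoff at $a\in A=\prod_n A_n$ is

$$u_n(a)=\sum_{k=1}^K\Big[h_n^k\big(a_n^k+f_n^k(a)\big)-g_n^k(a)\Big].$$

Each $h_n^k:\mathbb R\to\mathbb R$ is increasing and strictly concave. The functions $f_n^k$ and $g_n^k$ do not depend on $a_n$, and $f_n^k$ is differentiable. This is the model of [1], with weaker smoothness assumptions.

In a *parallel* round, all players best-respond to the previous profile. In a *sequential* round, players $1,\dots,N$ best-respond in turn to the current profile. We write $a^{(t)}$ for the profile after $t$ rounds.

The coupling matrix $T$ has entries

$$T_{mn}=\sup_{a\in A,\ 1\le l\le K}\ \sum_k\left|\frac{\partial f_n^k}{\partial a_m^l}(a)\right|, \tag{1}$$

assumed finite. For *linear coupling*, $f_n^k(a)=\sum_{m\ne n}F_{mn}^ka_m^k$, this gives $T_{mn}=\max_k|F_{mn}^k|$ for $m\ne n$. Let $\rho$ denote spectral radius.

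**Theorem A (Su and van der Schaar [1]).** *Suppose that either*

1. *$\rho(T)<1/2$, or*
2. *$\rho(T)<1$, and the derivatives in (1) are all nonnegative or all nonpositive.*

*Then the game has a unique pure Nash equilibrium. Parallel and sequential best-response dynamics converge to it linearly from every starting point in $A$.*

Case 1 with linear coupling is the main theorem of [1], its Theorem 1. Case 2 with linear coupling is its Theorem 2. The nonlinear cases are its Theorems 4 and 5.

We prove slightly more. Write $s^+=\max(s,0)$ and $s^-=\max(-s,0)$. Define matrices $P$ and $Q$ as in (1), with $|\cdot|$ replaced by $(\cdot)^+$ and $(\cdot)^-$ respectively.

**Theorem B.** *Let $L\ge P+Q$ entrywise, and let $\rho(L)<c<1$. Then the game has a unique pure Nash equilibrium $a^*$. There is a norm $\|\cdot\|_w$ in which both dynamics satisfy*

$$\|a^{(t)}-a^*\|_w\le c\,\|a^{(t-1)}-a^*\|_w\qquad\text{for all }t\ge1\text{ and all }a^{(0)}\in A.$$

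Theorem A follows at once. In case 1 take $L=2T$, since $P,Q\le T$. In case 2 take $L=T$, since one of $P,Q$ is zero.

## 2. Previous work and what is new

**Previous proofs.** For logarithmic $h_n^k$, the dynamics is the iterative water-filling of Yu, Ginis and Cioffi [2], analysed further in [3, 4, 5]. That case has a short proof, because water-filling is a Euclidean projection [5]. For general $h_n^k$ the best response is not such a projection. The variational-inequality conditions of [6, 7] allow more general payoffs. However, they depend on curvature bounds, which Theorem A does not assume.

The only proof of Theorem A that I know is the original one. For linear coupling in case 1, it has five stages [1, Section III-A and Appendix A]:

1. Solve each player's problem with a Lagrange multiplier, inverting the derivatives of the $h_n^k$ and clipping to the box.
2. Form two auxiliary functions of the multiplier, and argue that they are monotone, strictly so where they cross.
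3. Use a minimax lemma from [3] to replace the new multiplier by the old one.
4. Bound the change between consecutive iterates by an eight-step chain of estimates.
5. Apply Perron–Frobenius theory and contraction results from [8].

Appendices B and D of [1] redo the chain for its Theorems 2 and 4. The proof of its Theorem 5 is omitted.

**What is new.**

- **A simpler proof.** Stages 1–3 are replaced by one exchange, which uses only the definition of strict concavity. One estimate of the coupling then covers all four theorems. The only outside tools are elementary compactness, the scalar mean value theorem, a geometric series and Banach's fixed point theorem.
- **Weaker hypotheses at no extra cost.** The $h_n^k$ need not be differentiable. Theorem B interpolates between the two cases of Theorem A. In case 2 it allows the sign to depend on the pair $(m,n)$.
- **Sharpness.** The constant $1/2$ cannot be increased (Section 4).

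**Borrowed ideas.** The expression used below as a norm occurs inside the estimates of [1]. The weighted maximum norm in Step 3 is standard [8]. Exchanging mass between two solutions is a classical technique in resource allocation and discrete convex analysis [9]. Harks, Klimm and Peis [10] prove a related $\ell^1$ sensitivity bound, with constant 2, over integral polymatroids. The proof below uses no result from these sources.

**Scope.** Theorems 3 and 6 of [1] are variants for a special family of utilities. The appendix shows that both are false as printed, and proves a corrected form of Theorem 3. Theorems 7 and 8 of [1] concern different algorithms, based on pricing, and are not treated here.

## 3. Proof of Theorem B

On $\mathbb R^K$ we use

$$\|z\|=\max\Big\{\sum_k z_k^+,\ \sum_k z_k^-\Big\}.$$

This is a norm, since it equals $\frac12\sum_k|z_k|+\frac12\left|\sum_k z_k\right|$.

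### Step 1. A best response is nonexpansive

Fix a player $n$ and write $h_k=h_n^k$. For $p\in\mathbb R^K$, the function $H_p(x)=\sum_k h_k(x_k+p_k)$ is continuous and strictly concave, so it has a unique maximizer on $A_n$. The maximizer spends the whole budget $M_n$, since otherwise some coordinate could be raised.

**Lemma.** *If $x$ maximizes $H_p$ and $y$ maximizes $H_q$, then $\|x-y\|\le\|p-q\|$.*

*Proof.* Since $x$ and $y$ have the same total,

$$\sum_k(x_k-y_k)^+=\sum_k(y_k-x_k)^+=\|x-y\|.$$

Suppose this number exceeds $\|p-q\|$. Then it exceeds both $\sum_k(q_k-p_k)^+$ and $\sum_k(p_k-q_k)^+$. So there are indices $i\neq j$ and an $\varepsilon>0$ with

$$x_i-y_i>(q_i-p_i)^++\varepsilon,\qquad y_j-x_j>(p_j-q_j)^++\varepsilon. \tag{2}$$

In $x$, move $\varepsilon$ from coordinate $i$ to coordinate $j$. In $y$, move $\varepsilon$ from $j$ to $i$. The resulting points $x',y'$ are feasible: the totals are unchanged, and by (2) each coordinate stays between $x_k$ and $y_k$.

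For strictly concave $h$ and $t-s>\varepsilon$,

$$h(s+\varepsilon)+h(t-\varepsilon)>h(s)+h(t).$$

By (2), this applies to $h_i$ with $(s,t)=(y_i+q_i,\ x_i+p_i)$, and to $h_j$ with $(s,t)=(x_j+p_j,\ y_j+q_j)$. Adding the two inequalities gives

$$H_p(x')+H_q(y')>H_p(x)+H_q(y),$$

which contradicts the optimality of $x$ and $y$. ∎

### Step 2. The coupling

Let $B_n(a)$ be player $n$'s best response to $a$. It is the maximizer of $H_p$ for $p=f_n(a):=(f_n^k(a))_k$.

Given $a,b\in A$, let $\varphi$ be the sum of those functions $f_n^k$ for which $f_n^k(a)>f_n^k(b)$. Every derivative $\partial\varphi/\partial a_m^l$ lies in $[-Q_{mn},P_{mn}]$. The mean value theorem on the segment from $b$ to $a$ gives

$$\begin{aligned}
\sum_k\big(f_n^k(a)-f_n^k(b)\big)^+=\varphi(a)-\varphi(b)
&\le\sum_{m,l}\Big[P_{mn}(a_m^l-b_m^l)^++Q_{mn}(a_m^l-b_m^l)^-\Big]\\
&\le\sum_m L_{mn}\|a_m-b_m\|.
\end{aligned}$$

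The same bound holds with $a$ and $b$ interchanged. By the Lemma,

$$\|B_n(a)-B_n(b)\|\le\|f_n(a)-f_n(b)\|\le\sum_m L_{mn}\|a_m-b_m\|. \tag{3}$$

### Step 3. Contraction

Since $\rho(L)<c$, the row vector $w=(1,\dots,1)\sum_{t\ge0}(L/c)^t$ is well defined. It is positive and satisfies $wL\le cw$. Put $\|a\|_w=\max_n\|a_n\|/w_n$. Then (3) gives

$$\|B_n(a)-B_n(b)\|\le c\,w_n\|a-b\|_w. \tag{4}$$

So $B=(B_1,\dots,B_N)$ is a contraction of the compact set $A$, with factor $c$. By Banach's theorem it has exactly one fixed point $a^*$. The fixed points of $B$ are the pure Nash equilibria, so $a^*$ is the unique equilibrium. Taking $b=a^*$ in (4) proves the claim for parallel rounds.

Now let a sequential round start at distance $D$ from $a^*$. By (4), a player who responds to a profile within distance $D$ of $a^*$ ends with $\|a_n-a_n^*\|\le c\,w_nD$. The profile therefore stays within distance $D$ throughout the round. Once everyone has moved, it is within distance $cD$. ∎

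This completes the proof of Theorems A and B.

**Remarks.**

(a) For Theorem 1 of [1] alone, Step 2 is just the triangle inequality together with $\|z\|\le\|z\|_1\le2\|z\|$.

(b) If $L$ is irreducible, one may take $w$ to be its left Perron vector and $c=\rho(L)$. This gives the factors $2\rho(T)$ and $\rho(T)$ listed in [1, Table II]. For reducible $L$, the factor $\rho(L)$ need not be attained. For example, if the only coupling is that player 1 affects player 2, then $\rho(T)=0$, yet parallel play can need two rounds.

(c) The proof also covers utilities such as the logarithm, which equal $-\infty$ on a left half-line, provided best responses exist and have finite payoff. The exchange only moves an argument of $h_k$ to a point between two arguments at which $h_k$ is finite.

## 4. The constant 1/2 is optimal

All our examples have $g_n^k=0$ and

$$A_n=\Big\{x\in[-\tfrac1{20},\tfrac1{20}]^K:\ \sum_k x_k\le0\Big\}.$$

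We use the following test. Suppose that for each $n$ we have $\sum_k a_n^k=0$, and the marginal utilities $(h_n^k)'(a_n^k+f_n^k(a))$ have a common value $\lambda_n>0$. Then $a$ is an equilibrium: by concavity, a deviation to $x\in A_n$ gains at most $\lambda_n\sum_k(x_k-a_n^k)\le0$.

**Proposition C.** *For every $\gamma>1/2$ there is a game with linear coupling, smooth utilities, $\rho(T)=\gamma$ and infinitely many equilibria.*

*Proof.* Choose $N$ with $\gamma+\dots+\gamma^{N-1}>1$, and then $r\in(0,\gamma)$ with $r+\dots+r^{N-1}=1$. Let $K=N$, and read indices modulo $N$. Put $v_0=1$ and $v_j=-r^j$ for $1\le j<N$, so that $\sum_j v_j=0$. The numbers

$$s_j=v_j+\gamma|v_{j-1}|$$

are positive, since $s_0>1$ and $s_j=(\gamma-r)r^{j-1}$ for $1\le j<N$. Writing $j=n-k$, define

$$f_n^k(a)=\gamma\operatorname{sign}(v_{j-1})\,a_{n-1}^k,\qquad h_n^k(x)=-s_je^{-x/s_j}.$$

Then $T$ is $\gamma$ times a permutation matrix, so $\rho(T)=\gamma$.

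For small $|t|$, consider the profile $a_n^k=t\,v_{n-k}$. The argument of $h_n^k$ is $t s_j$, so every marginal utility equals $e^{-t}$. Each such profile is an equilibrium. ∎

## Appendix. The variants for power utilities

Nothing above depends on this appendix. Theorems 3 and 6 of [1] fix $\theta<0$ and take

$$h_n^k(x)=\frac{(\alpha_n^k+F_{nn}^kx)^{\theta+1}}{\theta+1},\qquad F_{nn}^k>0,$$

with $\log(\alpha_n^k+F_{nn}^kx)$ in the case $\theta=-1$. Put $\omega_n^k=(F_{nn}^k)^{1+1/\theta}$. For linear coupling, put $R_{nn}=0$ and

$$R_{mn}=\max_k\ |F_{mn}^k|\,\omega_n^k/\omega_m^k\qquad(m\ne n).$$

The matrix $\mathbf S^{\max}$ of [1] is diagonally similar to $R$. So Theorem 3 of [1] asserts the conclusion of Theorem A when $\rho(R)<1$. For $\theta=-1$, Theorem 6 of [1] asserts it for general coupling when $\rho(T)<1$. Neither has a sign hypothesis.

Both counterexamples use the action sets of Section 4, on which all their utilities are finite.

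**Counterexample to Theorem 6 of [1].** Let $N=2$, $K=3$ and $h_n^k(x)=\log(1+x)$. With $m$ denoting the other player, put

$$f_n^1(a)=\tfrac34(-a_m^1+a_m^2+a_m^3),\qquad f_n^2=f_n^3=0.$$

Then $\rho(T)=3/4$. At $a_1=a_2=t(-2,1,1)$, the argument of every $h_n^k$ equals $t$. This profile is therefore an equilibrium for all small $|t|$.

**Counterexample to Theorem 3 of [1].** Let $N=K=3$ and $\theta=-2$. Write $j=n-k$ modulo 3, and use these values:

| $j$ | $\omega_j$ | $\phi_j$ | $v_j$ |
|---|---|---|---|
| 0 | 1 | 8 | −2 |
| 1 | 6 | 0 | 1 |
| 2 | 10 | −2/5 | 1 |

Put $h_n^k(x)=-1/(\omega_j+\omega_j^2x)$ and $f_n^k(a)=\phi_j a_{n-1}^k$. Then $\omega_n^k=\omega_j$. The only nonzero entries of $R$ are

$$R_{n-1,n}=\max_j|\phi_j|\,\omega_j/\omega_{j-1}=\max\{\tfrac45,0,\tfrac23\},$$

so $\rho(R)=4/5$. We have $(h_n^k)'(x)=(1+\omega_jx)^{-2}$, and $\omega_j(v_j+\phi_jv_{j-1})=6$ for every $j$. At the profile $a_n^k=t\,v_{n-k}$, every marginal utility thus equals $(1+6t)^{-2}$. This profile is an equilibrium for all small $|t|$.

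The error is in Appendix C of [1], where changing the weights in a Euclidean norm should produce the square root of their ratio. The exchange of Step 1 recovers the printed condition when the couplings have one sign, as they do in the power-control and queueing examples of [1].

**Proposition D.** *Take these utilities with linear coupling, and assume that best responses exist and have finite payoff. The conclusion of Theorem A holds if $\rho(R)<1/2$. It also holds if $\rho(R)<1$ and the $F_{mn}^k$, $m\ne n$, are all nonnegative or all nonpositive.*

*Proof.* Give player $n$ the norm

$$|z|_n=\max_k(\omega_n^kz_k)^++\max_k(\omega_n^kz_k)^-.$$

Fix $n$ and write $\omega_k=\omega_n^k$. Then $h_k'(s)=(\beta_k+\omega_ks)^\theta$ for some constants $\beta_k$.

Let $x\ne y$ maximize $H_p$ and $H_q$. Let $i$ maximize and $j$ minimize $\omega_k(x_k-y_k)$. The totals agree, so $x_i>y_i$ and $x_j<y_j$. The two moves in the proof of the Lemma are then feasible for small $\varepsilon$, and neither is profitable. Since $\theta<0$, this means

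$$\beta_i+\omega_i(x_i+p_i)\le\beta_j+\omega_j(x_j+p_j),\qquad
\beta_j+\omega_j(y_j+q_j)\le\beta_i+\omega_i(y_i+q_i).$$

Adding these gives

$$|x-y|_n=\omega_i(x_i-y_i)-\omega_j(x_j-y_j)\le\omega_j(p_j-q_j)-\omega_i(p_i-q_i)\le|p-q|_n.$$

If the $F_{mn}^k$ have one sign, the definitions give $|(F_{mn}^kz_k)_k|_n\le R_{mn}|z|_m$. In general, splitting the $F_{mn}^k$ into positive and negative parts gives the same bound with $2R_{mn}$. So (3) holds in these norms with $L=R$ or $L=2R$, and Step 3 applies unchanged. ∎
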